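\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\cL{\mathcal L}\def\cP{\mathcal P}\def\cT{\mathcal T}
\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cC{\mathcal C}
\def\m{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimal time for null controllability of the heat equation on almost-Riemannian surfaces with tangency points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation of the sub-Laplacian on a generic real-analytic closed almost-Riemannian surface. Its singular set consists of Grushin points, of step two, and finitely many tangency points, of step three. We prove that, for every $T>0$, the equation is null controllable in time $T$ from the complement of a neighborhood of the whole singular set. We also prove that the minimal time from the complement of a ball of small radius $r$ around a tangency point is comparable to $r^{3/2}$. Thus an uncontrolled point of step three does not prevent null controllability, although a circle of such points does. No symmetry is assumed. The proof combines a normal form on a petal at the tangency point, a complex Goursat problem on the complementary cusp, and the moment method.
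\end{abstract}

\tableofcontents

\section{Introduction}

A degenerate heat equation may need a positive time to be steered to zero, and may even fail to be null controllable in any time. The model is $\partial_t-\partial_x^2-|x|^{2\gamma}\partial_y^2$, controlled from a strip away from $\{x=0\}$. Its minimal time is positive and finite for $\gamma=1$, that is, at bracket step two, and infinite for $\gamma>1$ \cite{BCG}. For exact values and geometric obstructions at step two, see \cite{BMM,BDE,Ko,DK,DKR}. Tamekue \cite{Tam} computed the minimal time for crowns on the Baouendi--Grushin sphere, and asked for sharp upper bounds on more general almost-Riemannian surfaces with a smooth measure.

In this paper, we obtain upper bounds on all generic analytic surfaces, and we find the sharp order of the minimal time at their most degenerate points.

Let $M$ be a closed connected real-analytic surface, with an analytic almost-Riemannian structure and an analytic positive density $\mu$. In a local orthonormal frame $(X_1,X_2)$, the sub-Laplacian and the singular set are
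\[
\cL=\operatorname{div}_\mu\circ\nabla_{\rm sR}=-X_1^*X_1-X_2^*X_2,\qquad Z=\{\det(X_1,X_2)=0\}.
\]
We make the usual generic assumption \cite{ABS}.
\begin{itemize}
\item[(H)] The differential of $\det(X_1,X_2)$ does not vanish on $Z$. At each point of $Z$, the integral curve of a nonvanishing horizontal field is either transverse to $Z$ (a \emph{Grushin point}) or has a nondegenerate tangency with $Z$ (a \emph{tangency point}).
\end{itemize}
Tangency points are finite in number, have step three, and persist under perturbation. They are modeled on $X_1=\partial_x$, $X_2=(y-x^2)\partial_y$. For instance, the frame $\partial_x$, $(\sin y-\frac12\cos x)\partial_y$ on the torus has two singular circles, each with two tangency points.

Vanlaere \cite{Van} proved lower bounds on surfaces with locally separated coefficients. Boulard, Hayat and Tr\'elat \cite{BHT} removed the separation of variables. They found the exact minimal time for thin uncontrolled collars around analytic circles of Grushin points, provided that all other singular points are controlled. They also proved that an analytic circle of constant step at least three, at positive distance from the control set, prevents null controllability in any time. Neither result covers an uncontrolled tangency point.

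The known facts suggest a negative answer at such a point. Its nilpotent approximation $\partial_x^2+x^4\partial_y^2$ is the case $\gamma=2$ above. The general estimates of Laurent and L\'eautaud \cite{LL} cost $e^{C\lambda^{3/2}}$ at energy $\lambda$, which dissipation cannot compensate. Higher step is conjectured to obstruct controllability in all times; see \cite[Section~5.1]{Let} and the discussion in \cite{BHT}. We show that the answer is nevertheless positive.

The proof divides a neighborhood of the tangency point into two regions.

\smallskip
\emph{(i) A petal containing both branches of $Z$.} On it, the principal part of $\cL$ is conformal to a translation-invariant operator. This allows us to control the equation from the complement of the petal, after a waiting time.

\smallskip
\emph{(ii) A cusp reaching the tangency point from the Riemannian side.} A control acting there can be replaced by a distant control, with no waiting time. This is where the term $y\partial_y$, absent from the nilpotent approximation, is decisive.

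\section{Main results}

For an open set $\omega\subset M$, consider
\begin{equation}\label{heat}
\partial_tf-\cL f=u\mathbf 1_\omega\quad\text{in }(0,T)\times M,\qquad f|_{t=0}=f^0.
\end{equation}
The system is \emph{null controllable} from $\omega$ in time $T$ if each $f^0\in L^2(M;\mu)$ admits a control $u\in L^2((0,T)\times\omega)$ with $f(T)=0$. Let $T_{\min}(\omega)\in[0,\infty]$ be the infimum of these times. We write $B(p,r)$ for sub-Riemannian balls, and $Z_\varepsilon$ for the $\varepsilon$-neighborhood of $Z$ in an auxiliary Riemannian metric.

\begin{theorem}\label{main}
Assume {\rm(H)}. There are $c,C,r_0>0$ such that the following holds for $0<r<r_0$.
\begin{enumerate}
\item There is $\varepsilon=\varepsilon(r)>0$ such that $T_{\min}(\omega)\le Cr^{3/2}$ whenever
\begin{equation}\label{hole}
M\setminus\omega\subset Z_\varepsilon\cup\bigcup_{p\ \rm tangency}B(p,r).
\end{equation}
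\item If $\omega\cap B(p,r)=\emptyset$ for some tangency point $p$, then $T_{\min}(\omega)\ge cr^{3/2}$.
\end{enumerate}
\end{theorem}

The two statements announced in the abstract follow at once.

\begin{theorem}
Assume {\rm(H)}. For every $T>0$, system \eqref{heat} is null controllable in time $T$ from an open set whose closure does not meet $Z$. At every tangency point $p$,
\[
T_{\min}\big(M\setminus\overline{B(p,r)}\big)\asymp r^{3/2}\qquad\text{as }r\to0 .
\]
\end{theorem}

\subsection{Strategy for the proofs}

Put $L=-\cL$, and let $(\phi_j,\lambda_j)$ be a real orthonormal eigenbasis of $L$. Following the moment method \cite{FR}, we look for entire functions $G_j:\C\to L^2(\omega)$ such that
\begin{equation}\label{moment}
\int_\omega G_j(\lambda_k)\phi_k\,d\mu=\delta_{jk},\qquad \|G_j(\lambda)\|\le e^{T_0\lambda_j}\Theta(|\lambda|),\qquad T_0=Cr^{3/2}.
\end{equation}
Here $\Theta$ is \emph{admissible}, meaning that $\Theta\ge1$ is nondecreasing and $\int_1^\infty s^{-2}\ln\Theta(s)\,ds<\infty$. This amounts to solving $(L-\lambda)\Phi=\phi_j$ on $M\setminus\omega$ with admissible growth in $\lambda$.

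Near Grushin points, the Cauchy--Kovalevskaya theorem provides $\Phi$, in the spirit of Littman's method \cite{Lit}. At a tangency point, analyticity of $\phi_j$ is not available (see \cite{Ch}), and we use (i) and (ii) instead. The local solutions are glued by estimating fluxes across $Z_\varepsilon$.

At Grushin points, our first integrals are the complex phases of \cite{BHT}. Fatou coordinates, and their use for tangent curves, are classical \cite{Vor,Nak}. So is the Goursat problem for complexified elliptic equations \cite{Vek}. Step~3 in the proof of Proposition~\ref{static} combines a Holmgren estimate with subellipticity, as in \cite{LL}.

\subsection{Comments and open questions}

We determine the order of the minimal time, but not its exact value. In particular, we do not prove that $r^{-3/2}T_{\min}(M\setminus\overline{B(p,r)})$ has a limit. As in \cite{BHT}, the uncontrolled neighborhood of $Z$ has to be small. Analyticity is used throughout. One-sided control sets, as in \cite{Tam}, are not treated.

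\subsection{Structure of the paper}

Section~\ref{s:local} gives the local models and the continuation estimates. Sections~\ref{s:petal} and~\ref{s:cusp} carry out (i) and (ii). Section~\ref{s:time} proves Theorem~\ref{main}. The proofs for Section~\ref{s:local} are completed in the appendices.

\section{Local models and continuation estimates}\label{s:local}

\subsection{Conventions}

We consider systems
\begin{equation}\label{sys}
Lu=Au+g,\qquad \|A\|\le\Lambda,\quad\Lambda\ge2,
\end{equation}
where $A$ is a constant operator on a finite-dimensional Hilbert space. Constants depend neither on $A$ nor on the dimension. The letter $P$ denotes a constant times a fixed power of the large parameters in play, such as $\Lambda$, $|W|$ and $|\nu|$ below. We use two standard facts.
\begin{itemize}
\item One has $\|u\|_{H^{1/3}}^2\le C(\langle Lu,u\rangle+\|u\|^2)$ \cite{Hor,RS}. Hence the eigenvalue counting function grows polynomially. Moreover, for some fixed $k_0$, a solution of \eqref{sys} satisfies the \emph{interior estimate} $|u|+|du|\le C(\Lambda/\delta)^C(\|u\|_{L^2}+\|g\|_{C^{k_0}})$ at each point, the norms being taken on its $\delta$-neighborhood.
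\item Away from tangency points, $u$ is analytic wherever $g$ is. Indeed, the characteristic set is symplectic at Grushin points, so \cite{Tre,Met} apply after triangularizing $A$.
\end{itemize}

\subsection{Coordinates at a tangency point}

Near a point of $Z$, take an analytic function $x$ with $\nabla_{\rm sR}x\neq0$, and a first integral $y$ of this vector field. Then
\begin{equation}\label{form}
\cL=m^{-1}\big(\partial_x\,\rho\,\partial_x+\partial_y\,\rho h^2\,\partial_y\big),\qquad m,\rho>0,
\end{equation}
where $h$ is a defining function of $Z$. At a Grushin point we take $Z=\{x=0\}$.

At a tangency point $p=(0,0)$, separate changes of $x$ and $y$ give $h=e^{\varphi}(y-x^2)$ with $\varphi(0)=0$. Write $O_k$ for terms of weight at least $k$, where $x$ and $y$ have weights $1$ and $2$. Starting from $x+\kappa y$ instead of $x$ produces the coordinates $x+\kappa(y-x^2)+O_3$ and $y+O_5$, and adds $4\kappa$ to $\varphi_x(0)$. So we may assume $\varphi_x(0)=0$.

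Define holomorphic functions $z,\tilde z$ by $z_x=-ihz_y$, $\tilde z_x=ih\tilde z_y$, and $z=\tilde z=y$ on $\{x=0\}$. Then $\tilde z=\bar z$ at real points, and
\begin{equation}\label{zexp}
z=y+i(x^3/3-xy)+x^4/4-x^2y/2+O_5 .
\end{equation}
By the Weierstrass theorem, $\pi=(z,\tilde z)$ is a three-sheeted branched covering near $0\in\C^2$, with critical set $\{h=0\}$. Put
\[
\m=|z|+|\tilde z|\asymp|x|^3+|y|,\qquad w=z^{-1/2},\qquad\tilde w=\tilde z^{-1/2},\qquad \cT(n)=\{|w|\ge n\}\subset M .
\]
The set $\cT(n)$ is a neighborhood of $p$. By the ball-box theorem \cite{ABB}, it is comparable to $B(p,n^{-2/3})$. At the critical point $(s,s^2)$, formula \eqref{zexp} gives, up to the signs of the roots,
\begin{equation}\label{disc}
w=\frac1s+\frac i3-\frac s{24}+O(s^2),\qquad \tilde w=\frac1s-\frac i3-\frac s{24}+O(s^2).
\end{equation}

\begin{lemma}\label{dist}
There is $c>0$ such that, if $|h|\le c\m$, then $\min|w\pm\tilde w\pm\frac{2i}3|\le C(|h|^2\m^{-2}+\m)$. The minimum is over the four choices of signs.
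\end{lemma}

\begin{proof}
Here $|y|\asymp\m$, and some square root $s$ of $y$ satisfies $|x-s|\le C|h/s|$. Since $z_x,\tilde z_x=O(h)$, passing from $(x,y)$ to $(s,y)$ changes $z,\tilde z$ by $O(h^2/s)$. It therefore changes $w,\tilde w$ by $O(h^2/s^4)$. Now use \eqref{disc}.
\end{proof}

Where $h\ne0$, one has $\cL=2m^{-1}hz_y\tilde z_y(\partial_z\rho h\partial_{\tilde z}+\partial_{\tilde z}\rho h\partial_z)$. The vector fields $h\partial_z$ and $h\partial_{\tilde z}$ are holomorphic, and send $h$ to $O(|x|+|h|)$. Hence, if $Lu=Au$, then $U=(\rho h)^{1/2}u$ solves
\begin{equation}\label{gour}
U_{z\tilde z}=QU,\qquad |Q|\le C\big((\m+|h|)|h|^{-4}+\Lambda|h|^{-2}\big).
\end{equation}

\subsection{Normal form on the petal}

Set $\nu(\xi)=\frac12(\xi-\xi^3/3)$. Its critical points are $\pm1$, with values $\pm\frac13$.

\begin{proposition}\label{normal}
For $a_0$ large, there is a map $\Psi:(W,\xi)\mapsto(x,y)$, holomorphic near $\{\Re W>a_0\}\times(\R\cup\{|\xi|\le4\})$, with the following properties.
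\begin{enumerate}
\item Up to errors $O(1/a_0)$, one has $w=W+i\nu$ and $\tilde w=W-i\nu$. For $|\xi|\le4$, also $y^{-1/2}=W$ and $xy^{-1/2}=\xi$ up to such errors.
\item For $c\ge a_0$, $\Psi$ maps $(c,\infty)\times\R$ diffeomorphically onto an open set $\cP(c)\subset M$, the \emph{petal}. It contains the real points with $|\Re w|\ge c+1$. The two branches of $Z$ are $\xi=\pm1$.
\item For a nonvanishing function $\alpha$, the substitution $v=\alpha^{1/2}u\circ\Psi$ turns \eqref{sys} into
\begin{equation}\label{nf}
v_{\xi\xi}+\nu'(\xi)^2v_{WW}+Vv=G,\qquad |V|\le C(1+|\nu'|^2)\big(1+\Lambda|W|^{-2}\big),
\end{equation}
where $G$ is $g\circ\Psi$ times a fixed function. The coefficients, the changes of variables and unknown, their inverses, and their derivatives of any fixed order are bounded by $P$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{a:normal}. If there are several tangency points, $\cP(c)$ and $\cT(n)$ denote the unions over all of them, and we put $w=0$ outside the charts.

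\subsection{Continuation estimates}

The next three lemmas are proved in Appendix~\ref{a:cont}. Derivatives of the solutions they provide are estimated by Cauchy's inequalities and the equation, without further mention.

\begin{lemma}\label{ck}
Let $[x_0,x_1]$ be a complex segment and $\mathbb D=\{|y-y_0|<d\}$. Assume that $|h|\le H$ on $[x_0,x_1]\times\mathbb D$ and that $2H|x_1-x_0|<d$. Let the Cauchy data at $x_0$ and the source be holomorphic and bounded by $1$ on $\mathbb D$. Then \eqref{sys} has a unique solution along $[x_0,x_1]$ that is holomorphic in $y$ near $y_0$, and $|u|+|u_x|\le Ce^{C\sqrt\Lambda}$. For $A=\lambda\in\C$, the solution operator is entire in $\lambda$. The same holds for \eqref{nf} on $|\xi|\le4$, with $\nu'$ in place of $h$.
\end{lemma}

\begin{lemma}\label{side}
Let $c\ge a_0+1$, $\ell\ge10$ and $0<\delta\le1$.
\begin{enumerate}
\item Let $I=\{\xi\in\R:|\nu|\le\ell\}$ and $\xi_0\in I$. Let the Cauchy data at $\xi_0$, and $G(\cdot,\xi)$ for $\xi\in I$, be holomorphic and bounded by $1$ on $\{|\Re W-c|<\delta,\ |\Im W|<2\ell+C\}$. Then \eqref{nf} has a unique solution for $|W-c|<\delta/2$ and $\xi\in I$. It is bounded by $C\exp(C\ell\sqrt\Lambda/\delta)$.
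\item Let $v$ be a holomorphic solution with $G=0$, and let $|\nu(\xi)|\ge|t|+10$. Then $|v(c+it,\xi)|$ is at most $Pe^{C|t|\sqrt\Lambda}$ times the supremum of $|v|+|v_W|$ on $\{c\}\times\{|\nu-\nu(\xi)|\le|t|\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{energy}
\begin{enumerate}
\item Let $v$ be a real-analytic solution of \eqref{nf} on $(c_1,c_2)\times\R$, with $G$ holomorphic in the strip $c_1<\Re W<c_2$. Then $v(\cdot,\xi)$ extends holomorphically to this strip for every real $\xi$. Let $W=c+it$, $0\le t_0\le t_1$, $\ell\ge10$, and $I_t=\{|\nu|\le\ell+t_1-t\}$. Then
\[
\sup_{t=t_1,\,I_{t}}|v|\le Pe^{C\Lambda/(c+t_0)}\Big(e^{C_1(t_1-t_0)}\sup_{t=t_0,\,I_{t}}(|v|+|dv|)+\sup_{t_0\le t\le t_1,\,I_t}e^{C_1(t_1-t)}(|G|+|G_W|)\Big).
\]
The same holds for negative $t$.
\item Let $\tau>0$. Every compact set of Grushin points has a complex neighborhood on which all $\phi_j$ are holomorphic, with $|\phi_j|\le Ce^{\tau\lambda_j}$.
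\end{enumerate}
\end{lemma}

\section{Control from the complement of the petal}\label{s:petal}

Fix $a\ge10a_0$. Constants may now depend on $a$, except $C_1$ and $C_*$. Put
\[
\psi(W,\xi)=\Re W+(C_1+1)|\Im W|+|\nu(\xi)| .
\]
Let $1\le\beta\le2$. Consider functions $\phi\in L^2(M)$ that are analytic on $\cP(\beta a)$ and such that $\phi\circ\Psi$ extends holomorphically in $W$ to $\Re W>\beta a$. For them, set
\[
\|\phi\|_\beta=\|\phi\|_{L^2(M)}+\max_{|k|\le k_0}\ \sup_{\Re W>\beta a,\ \xi\in\R}e^{-\beta\psi}|\partial^k(\phi\circ\Psi)| .
\]
The weight is adapted to Lemma~\ref{energy}: a bound $e^{\beta\psi}$ on the data and the source gives the bound $Pe^{C\Lambda/(c+t_0)}e^{\beta\psi}$ on the solution. For eigenfunctions the data are polynomially bounded, so that lemma gives
\begin{equation}\label{eig}
\|\phi_j\|_\beta\le Ce^{C_*\lambda_j/a},\qquad C_*\ge1\text{ independent of }a.
\end{equation}
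Given a large $\Lambda$, we write
\[
N=\Lambda^{0.3},\qquad\Delta=(\ln\Lambda)^{-1/4},\qquad\Omega=M\setminus\big(\cP((\beta+\Delta)a)\cup\cT(1000N)\big).
\]

\subsection{An inequality at bounded energy}

\begin{proposition}\label{static}
There is $\vartheta\in(0.9,1)$ such that, for $\Lambda$ large, every solution of $Lu=Au$ on $M$ satisfies
\[
\Big|\int_M\phi u\,d\mu\Big|\le e^{\Lambda^\vartheta}\|\phi\|_\beta\|u\|_{L^2(\Omega)} .
\]
\end{proposition}

\begin{proof}
Let $\cO$ be any positive number with $\cO\ge\|u\|_{L^2(\Omega)}$, and put $S(n)=\sup_{\cT(n)}|u|$ and $a'=(\beta+\Delta/2)a$. The interior estimate gives $|u|+|du|\le P\cO$ outside $\cP(a')\cup\cT(500N)$.

\emph{Step 1: reduction to $\cT(N)$.} For a unit covector $e^*$, solve $L\Phi-\Phi A=\phi e^*$ with zero Cauchy data on $\xi=0$. By Lemma~\ref{side}(1), $\Phi$ exists on the real set $\{W\ge(\beta+\Delta/4)a,\ |w|\le3N\}$, and $|\Phi|\le e^{\Lambda^{0.9}}\|\phi\|_\beta$ there. Let $\chi$ be a cut-off supported in this set, equal to $1$ on $\{W\ge a',\ |w|\le2N\}$, with derivatives bounded by $P$. Since $\int\chi\phi e^*u=\int\Phi[L,\chi]u$, we get
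\begin{equation}\label{s1}
\Big|\int\phi u\Big|\le e^{C\Lambda^{0.9}}\|\phi\|_\beta\,\big(\cO+S(N)\big).
\end{equation}

\emph{Step 2: propagation of smallness.} Let $10a\le n\le N$. We claim that, for a fixed $\theta\in(0,1)$,
\begin{equation}\label{s2}
\sup_{100n\le|w|\le200n}|u|\le e^{C(\Lambda/n+\Lambda^{0.9})}\,\cO^\theta\big(\cO+S(n)\big)^{1-\theta}.
\end{equation}
Fix a real $\xi$ with $10n\le|\nu|\le300n$, and consider the holomorphic function $v(\cdot,\xi)$ on
\[
\{a'<\Re W<400n,\ |\Im W|<n\}\cup\{2n<\Re W<400n,\ |\Im W|<40n\}.
\]
It is bounded by $e^{C(\Lambda/n+\Lambda^{0.9})}S(n)$. This follows from Lemma~\ref{side}(2) on the first rectangle and from Lemma~\ref{energy} on the second. On the side $\Re W=a'$, Lemma~\ref{side}(2) gives the bound $e^{C\Lambda^{0.9}}\cO$. By scaling, the harmonic measure of this side is at least a fixed $\theta$ on
\[
[a',300n]\cup\{5n\le\Re W\le300n,\ |\Im W|\le30n\}.
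\]
The two-constants theorem bounds $v$ on this set by the right side of \eqref{s2}. The remaining points of the annulus either lie outside $\cP(a')$, or have $|\nu|\le10n$ and $80n\le W\le201n$. The latter are reached by Lemma~\ref{side}(1), starting from $\nu=11n$.

\emph{Step 3: the innermost ball.} Let $u_1=\chi u$, where now $\chi=1$ on $\cT(180N)$ and $\operatorname{supp}\chi\subset\cT(120N)$. Then $g=(L-A)u_1$ is bounded by $P$ times the left side of \eqref{s2} for $n=N$. On $\operatorname{supp}\chi$ we have $|x|\le CN^{-2/3}$ and $|h|\le CN^{-4/3}$. For real $\sigma_1,\sigma_2$, solve $L\Phi-\Phi A=e^{-i(\sigma_1x+\sigma_2y)}e^*$ by Lemma~\ref{ck}, on real segments issued from $x=0$, with $d=CN^{-2}$. Pairing with $u_1$ gives
\[
|\widehat{mu_1}(\sigma)|\le C\exp\big(C\sqrt\Lambda+C|\sigma|N^{-2}\big)\|g\|_{L^2}.
\]
Also $\|u_1\|^2_{H^{1/3}}\le C(\Lambda\|u_1\|^2+\|g\|^2)$, so the frequencies $|\sigma|\ge C\Lambda^{3/2}$ can be absorbed in Plancherel's formula. Since $\Lambda^{3/2}N^{-2}=\Lambda^{0.9}$, we obtain $S(200N)\le e^{C\Lambda^{0.9}}\|g\|$. Combining this with \eqref{s2} at all scales between $n$ and $N$, we may replace the left side of \eqref{s2} by $S(100n)$.

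\emph{Step 4: conclusion.} Put $n_j=10a\cdot100^j$, $s_j=\ln(1+S(n_j)/\cO)$ and $X=\ln(1+\|u\|_\infty/\cO)$. As long as $n_j\le N$,
\[
s_{j+1}\le(1-\theta)s_j+C\Lambda100^{-j}+C\Lambda^{0.9},\qquad s_0\le X .
\]
Hence $Y=\ln(1+S(N)/\cO)$ satisfies $Y\le C\Lambda^{-\epsilon_0}(\Lambda+X)$ for some $\epsilon_0\in(0,0.1)$. On the other hand, $\int\phi_ju=0$ if $\lambda_j>\Lambda$. So \eqref{eig} and \eqref{s1} give $X\le C\Lambda+Y$. It follows that $Y\le C\Lambda^{1-\epsilon_0}$, and \eqref{s1} proves the claim for any $\vartheta\in(1-\epsilon_0,1)$.
\end{proof}

\subsection{Construction of an entire solution}

The usual iteration over energy scales would spend a waiting time at every scale. We avoid this by showing that the remainder at one scale is again holomorphic on almost the same petal, with a very small norm. Fix $\vartheta'\in(\vartheta,1)$ and put $\cU=\{|W-3a|\le2\}\times[-2,2]$.

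\begin{lemma}\label{block}
Let $\Lambda$ be large, $l=\lfloor\Lambda^{\vartheta'}\rfloor$, $\beta+5\Delta\le2$, and $B=e^{\Lambda^\vartheta}\|\phi\|_\beta$. There are $g_i\in L^2(\Omega)$ and $f_i$ with $f_0=\phi$ and $f_i=g_i+Lf_{i+1}$ for $0\le i<l$, such that
\begin{gather*}
\|g_i\|\le B\Lambda^{-i},\qquad \|f_l\|_{\beta+5\Delta}\le B\,(C\Delta^2/l)^l,\\
\|f_i\|_{L^2}+\sup_{\cU}|f_i|\le B\Lambda^C(Ci^{-1-\epsilon_1})^i\quad(1\le i\le l).
\end{gather*}
Here $\epsilon_1=(1/\vartheta'-1)/2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projector of $L$ on $[0,\Lambda/2]$. If $f=\Pi f$, the sequence $u=((L/\Lambda)^if)_{i\ge0}$ takes its values in a finite-dimensional shift-invariant subspace of $\ell^2$. It solves $Lu=Au$, where $A$ is $\Lambda$ times the shift. By Proposition~\ref{static} and the Hahn--Banach theorem, there are $g_i\in L^2(\Omega)$ with $\|g_i\|\le B\Lambda^{-i}$ and $\Pi\phi=\sum_{i\ge0}L^i\Pi g_i$. Define
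\[
f_i=\sum_{k\ge i}L^{k-i}\Pi g_k+L^{-i}(1-\Pi)\phi-\sum_{k<i}L^{k-i}(1-\Pi)g_k .
\]
The recursion holds, and $\|f_i\|\le5B(2/\Lambda)^i$.

On $\cP((\beta+\Delta)a)$ we have $Lf_{i+1}=f_i$. So, for $2\le R\le\Lambda/4$, the vector $F_{R,i}=(R^kf_k)_{1\le k\le i}$ solves \eqref{sys} there, with $\|A\|\le R$ and source $(R\phi,0,\dots,0)$. Its $L^2$ norm is at most $CB$. Put $\beta'=\beta+2\Delta$ and $B'=B\Lambda^Ce^{\beta'\psi}$; the increase of $\beta$ absorbs the powers of $|W|+|\nu|$. The interior estimate with $R=\Lambda/4$, and Lemma~\ref{energy} with $R=2i$ and $t_0=0$, give
\[
|f_i|\le B'(4/\Lambda)^i\quad\text{for real }W\ge\beta'a,\qquad |f_i|\le B'(C/i)^i\quad\text{for }\Re W\ge\beta'a .
\]
On each quadrant $\{\Re W>\beta'a,\ \pm\Im W>0\}$, the function $\psi$ is harmonic in $W$. The two-constants theorem yields
\[
|f_i|\le B'(C/i)^i(i/\Lambda)^{i\theta(W)},\qquad\theta(W)=1-\tfrac2\pi|\arg(W-\beta'a)| .
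\]
On $\cU$ we have $\theta\ge\frac12$, which gives the stated bound there.

Now let $t_0=\Delta^{-2}$. If $\Re W\ge(\beta+3\Delta)a$ and $|\Im W|\le t_0+1$, then $\theta\ge c\Delta^3$. For $i\le l$ this gives $(i/\Lambda)^\theta\le e^{-c/\Delta}\le1/t_0$. Take $R=lt_0$. On the same set,
\[
|F_{R,l}|\le B'\sum_{k\le l}(Cl/k)^k\le B'e^{Cl}.
\]
Apply Lemma~\ref{energy} once more, starting from $\Im W=\pm t_0$. This costs only $e^{CR/t_0}=e^{Cl}$. Dividing the last component by $R^l$ gives the bound on $\|f_l\|_{\beta+5\Delta}$.
\end{proof}

\begin{proposition}\label{entire}
Let $\|\phi\|_1<\infty$. There are entire functions $\Phi,g$, with values in $L^2(M)$, such that $(L-\lambda)\Phi(\lambda)=\phi-g(\lambda)$ and $g(\lambda)=0$ on $\cP(2a)$. For every $R>0$, there is an admissible $\Theta$, independent of $\phi$, with
\[
\|\Phi(\lambda)\|_{L^2}+\sup_{\cU}|\Phi(\lambda)|+\big\|e^{R|w|^3}g(\lambda)\big\|_{L^2}\le\Theta(|\lambda|)\|\phi\|_1 .
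\]
\end{proposition}

\begin{proof}
Take $\Lambda_0$ large and set $\Lambda_{m+1}=l_m^{1/\vartheta}$. Then $\ln\Lambda_m$ grows geometrically, so that $5\sum\Delta_m\le1$ and $l_{m+1}\ge2l_m$. Apply Lemma~\ref{block} successively with $\Lambda=\Lambda_m$, starting from $\phi$ and $\beta=1$, each time to the last function produced. Concatenation gives sequences with $f_k=g_k+Lf_{k+1}$ for all $k\ge0$.

The $m$-th block starts at the index $j_m=l_0+\dots+l_{m-1}\le2l_{m-1}$. Its constant satisfies
\[
B_m\le B_0\prod_{k<m}(C\Delta_k^2/l_k)^{l_k}\le B_0\,(C\Delta_{m-1}/j_m)^{j_m}.
\]
Here we used $\prod_{k<m}(j_m/l_k)^{l_k}\le C^{j_m}$, which follows from $l_{k+1}\ge2l_k$. In this block, the $g_k$ are supported in $|w|^3\le C\Lambda_m^{0.9}$, and $\Lambda_m^Ce^{CR\Lambda_m^{0.9}}\le C_Re^{j_m}$.

Hence $\Phi=\sum\lambda^kf_{k+1}$ and $g=\sum\lambda^kg_k$ solve the equation and satisfy the bound with
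\[
\Theta(s)=C_R\exp\big(Cs^{1/(1+\epsilon_1)}\big)\Big(1+\sum_{m\ge1}(C\Delta_{m-1}s/j_m)^{j_m}\Big).
\]
The logarithm of the last factor is at most $1+\sum j_m\ln^+(2C\Delta_{m-1}s/j_m)$. The integral of this sum against $s^{-2}ds$ is at most $2C\sum\Delta_m<\infty$.
\end{proof}

\section{Recovering the cusp from the control set}\label{s:cusp}

We set
\[
b=r^{-3/2}/K',\qquad a=\eta b,\qquad D=1/(2b^2),
\]
where $K'$ is such that $B(p,2r)\subset\cT(Kb)$. The small constant $\eta$ and the large constant $K$ are fixed below, independently of $r$. Then $r$ is taken small, and $\varepsilon$ is chosen last. We assume \eqref{hole}.

\begin{definition}
A Banach-valued quantity, linear in $u$, is \emph{accessible} if it equals $\mathcal G(\lambda)(u|_\omega)$ whenever $Lu=\lambda u$ on $M$. Here $\mathcal G$ is an entire family of operators on $L^2(\omega)$, with $\|\mathcal G(\lambda)\|\le Ce^{C|\lambda|^{3/4}}$ and $C$ allowed to depend on $r$ and $\varepsilon$.
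\end{definition}

The restriction of $u$ to a compact subset of $\omega$ is accessible in $C^1$. So is the holomorphic extension of $u$ near a point of $\omega\setminus Z$. Indeed, $\cosh(s\sqrt\lambda)u$ belongs to the closed space of $L^2$ solutions of $\partial_s^2+\cL$ on $(-1,1)\times\omega$. Both maps are bounded on this space, and we compose them with the orthogonal projection onto it. Accessibility is preserved by Lemma~\ref{ck}.

\subsection{Fluxes}

Fix $\chi_0\in C_c^\infty(Z_{2\varepsilon}\cup\bigcup B(p,2r))$, equal to $1$ near the closure of the right side of \eqref{hole}. Put $u_0=\chi_0u$. Then $(L-\lambda)u_0=[L,\chi_0]u$ is accessible.

Let $Z'$ be $Z$ without the open arcs $\{W>b\}\cup\{p\}$. If $Lk=\lambda k$ near $q\in Z'$, let $F_q(k)$ be the flux of $k\nabla_{\rm sR}u_0-u_0\nabla_{\rm sR}k$ through a cross-section of $Z_{2\varepsilon}$ at $q$. Suppose that $k$ is a solution on the part of $\operatorname{supp}\chi_0$ between two cross-sections. By Green's formula, the two fluxes differ by the integral of $k[L,\chi_0]u$ over this part. We call this \emph{moving the flux}.

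By Lemma~\ref{ck}, $F_q$ defines a linear form $F_{q,\delta}$ on the bounded holomorphic Cauchy data on the disc of radius $\delta$ around $q$ in the complexification of $Z$.

\begin{lemma}\label{flux}
Given finitely many interior points $q$ of $Z'$ and $\delta>0$, the forms $F_{q,\delta}$ are accessible if $\varepsilon$ is small enough.
\end{lemma}

\begin{proof}
Mark a point on each circle of $Z'$. Let $\mathcal E$ consist of these points and of the ends of the arcs of $Z'$. Add the marked points and the points $(W,\xi)=(b-1,\pm1)$ to the given list.

\emph{Step 1: from an interior point to the ends.} Let $q$ be in the list, and let $s$ be an analytic parameter on its component. Then $q$ lies at some $s_0$, between two points $s_\pm$ of $\mathcal E$; on a circle we use the universal cover. We have $|s_0-s_\pm|\ge d$, where $d>0$ is small and depends only on the list. Given Cauchy data $\kappa$ and $\tau\ge1$, consider
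\[
\frac1{2\pi i}\int_{s_0-i\delta'}^{s_0+i\delta'}\frac{e^{-\tau(s-s')^2}\kappa(s')}{s'-s}\,ds',\qquad\delta'=\min(\delta/2,d/4).
\]
The continuations $\kappa_\pm$ of this function from the two sides of the segment satisfy $\kappa=\kappa_--\kappa_+$ near $s_0$. Relative to $\kappa$, they are $O(e^{C\tau})$ along the arcs, and $O(e^{-\tau d^2/4})$ for $|s-s_\pm|\le\delta_0:=d/4$. Moving the fluxes, we express $F_{q,\delta}$ through two forms $F_{q',\delta_0}$, $q'\in\mathcal E$, with coefficients $O(e^{-c\tau})$. The remaining term is accessible, with an extra factor $e^{C\tau}$. Note that $\delta_0$ does not depend on $\delta$.

\emph{Step 2: from an end to interior points.} Let $q=(x_1,y_1)$ be the end $(W,\xi)=(b,1)$; the other end is symmetric. Let $k$ be a solution near $q$. Take the Cauchy integral of its Cauchy data on $\{x=x_1\}$, along a very short vertical segment through $y_1$. As above, this gives $k=k_{\rm in}-k_{\rm out}$ near $q$, where the data are continued from $y<y_1$ and from $y>y_1$ respectively.

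Apply Lemma~\ref{ck} on segments issued from $x_1$, with $d=|y-y_1|/2$. It defines $k_{\rm out}$ along $\xi=1$ as far as $W=b-1$. It defines $k_{\rm in}$ near each of the following sets:
\begin{itemize}
\item the branch $\xi=1$, $W\ge b$;
\item the real set $\{|x|\le2x_1,\ 0\le y\le y_1-Cy_1^{3/2}\}$;
\item the ball $B(p,2r)$, if $K$ is large;
\item the complex annulus $\{\xi=1,\ 0.05\le|W-b|\le C'\}$, for any fixed $C'$.
\end{itemize}
We still have to continue $k_{\rm in}$ along $\xi=-1$, from $W=b+C$ to $W=b-1$. Take $C'\gg C$. By Lemma~\ref{ck}, the data of $k_{\rm in}$ on $\xi=0.9$ are holomorphic for $0.1\le|W-b|\le C'-1$. Put $\nu_0=\nu(0.9)\in(0.32,\frac13)$ and $\sigma_\pm=W\pm i(\nu_0-\nu)$. For $|\Re\nu|\le\nu_0$ and $|\Im\nu|\le1$, the branch $\xi(\nu)$ with $\xi(0)=0$ is holomorphic. In this region \eqref{nf} reads $U_{\sigma_-\sigma_+}=O(1+|\lambda|)U$ for $U=\nu'^{1/2}v$, with Cauchy data on the diagonal $\sigma_-=\sigma_+$.

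Let $W$ be within $\frac14$ of $[b-1,b+C'/2]$. Join $W-2i\nu_0$ to $W+2i\nu_0$ by a path $\Gamma$ of width at most $2$, with increasing imaginary part, passing to the right of the disc $|W-b|\le0.1$. The triangle $\{(\Gamma(s),\Gamma(s')):s\le s'\}$ lies in the above region. Picard iteration on it continues $U$ holomorphically to its vertex, which is the point $(W,-0.9)$. For real $W\ge b+C$, we can take $\Gamma$ vertical and we recover $k_{\rm in}$. A last use of Lemma~\ref{ck} crosses $\xi=-1$.

All these operations are entire in $\lambda$, have norm $O(e^{C\sqrt{|\lambda|}})$, and take place on neighborhoods independent of $\lambda$ and $\varepsilon$. Moving the fluxes, we express $F_{q,\delta_0}$ through the forms $F_{q',\delta_1}$ at $q'=(b-1,\pm1)$, for some $\delta_1>0$, plus an accessible term.

\emph{Step 3: iteration.} Let $\mathbf F=(F_{q,\delta_0})_{q\in\mathcal E}$. Steps~1 and~2 give entire families with
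\[
\mathbf F=R_\tau(\lambda)\mathbf F+\mathcal G_\tau(\lambda)(u|_\omega),\qquad\|R_\tau\|\le Ce^{C\sqrt{|\lambda|}-c\tau},\quad\|\mathcal G_\tau\|\le Ce^{C\sqrt{|\lambda|}+C\tau}.
\]
Substitute this identity into itself with $\tau=1^3,2^3,3^3,\dots$. The remainder tends to zero. The resulting series of entire operators is bounded by
\[
\sum_{n\ge1}\exp\big(Cn(1+\sqrt{|\lambda|})+Cn^3-cn^4\big)\le Ce^{C|\lambda|^{2/3}} .
\]
So $\mathbf F$ is accessible, and Step~1 concludes the proof.
\end{proof}

\subsection{The Goursat problem}

\begin{proposition}\label{cusp}
The value of $u$ at a real point of $B(p,2r)\setminus\{p\}$ with $|\Re w|\le3a$ is accessible. The operator depends measurably on the point, and its norm is at most $C\exp(C|w|^3+C|\lambda|^{3/4})$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting $u$.} Here we put $v=\rho^{1/2}u$. Then $v_{xx}=\mathcal Bv$, where $\mathcal B$ is a differential operator in $y$, affine in $\lambda$. Fix $0<x_*\ll y_*\ll1$, independent of $r$. The holomorphic extension of $v$ near $\{|x|\le x_*,\ y=\pm y_*\}$ is accessible.

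Consider the moments $\int_{-y_*}^{y_*}v(x,y)\kappa(y)\,dy$, with $\kappa$ bounded and holomorphic for $|y|<2y_*$. They extend holomorphically to $|x|<x_*$, and the extension is accessible. To see this, apply Green's formula to $u$ and to the solution with Cauchy data $(0,\rho^{-1/2}\kappa)$ on the vertical line through $x$. The moment becomes a flux through the line $x=x_*/2$, plus integrals in $x$ along $y=\pm y_*$. These terms are holomorphic in $x$, and the flux is accessible by Lemma~\ref{flux}.

For real $x$, let
\[
\cC v(x,y)=\frac1{2\pi i}\int_{-y_*}^{y_*}\frac{v(x,y')}{y'-y}\,dy' .
\]
The commutator of $\cC$ with a holomorphic function has a holomorphic kernel. Its commutator with $\partial_y$ consists of boundary terms. So $(\partial_x^2-\mathcal B)\cC v$ is holomorphic and accessible on a fixed bidisc. By Lemma~\ref{ck}, it equals $(\partial_x^2-\mathcal B)v_1$, with $v_1$ holomorphic and accessible on a smaller fixed bidisc. The functions
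\[
v^\pm=\pm(\cC v-v_1),\qquad\pm\Im y>0,
\]
solve the equation, and $v=v^++v^-$ at real points. Since $v$ is analytic off $p$, they extend holomorphically near $\{x=0,\ y<0\}$.

\emph{Step 2: a region where $v^+$ is known.} Let $\eta_1>0$. We claim that, for $K$ large and $r$ small, $v^+$ is holomorphic and accessible on
\[
\mathcal R=\{|x|\le2D^{1/3},\ |y|\le2D,\ \Im y\ge2|x|^2|\Im x|+\eta_1D\}.
\]
First let $x$ be real with $\eta_2D^{1/3}\le|x|\le2D^{1/3}$, and let $|y|\le5D$ and $\Im y\ge\eta_1D/4$. For $K$ large, the vertical line through $x$ misses $B(p,2r)$, and meets $Z$ at height $x^2\gg D$. Up to accessible terms, $\cC v$ and $\partial_x\cC v$ are then fluxes at $(x,x^2)$. By compactness, these can be moved to finitely many points, so Lemma~\ref{flux} applies. For $\eta_2$ small, Lemma~\ref{ck} extends the conclusion to real $|x|\le\eta_2D^{1/3}$ and $\Im y\ge\eta_1D/2$. Finally, apply Lemma~\ref{ck} from $\Re x$ to $x$, with $H=|x|^2+O(D)$ and $d=\Im y-\eta_1D/2$. This proves the claim.

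\emph{Step 3: a rectangle avoiding the critical values.} Let $t_*\ge Kb/2$. Let $\gamma$ be the path
\[
w=3a+b^2/t-it,\qquad b\le t\le t_*,
\]
followed by the horizontal segment ending at $-3a-it_*$. We also view $\gamma$ in the $z$-plane, where it starts at a point $z_1$.

Let $w,\tilde w\in\gamma$. Then $|w+\tilde w|\ge2b$ and $b^2\m\le2$. If $|w-\tilde w\pm\frac{2i}3|\le\frac13$, the corresponding values of $t$ differ by between $\frac13$ and $1$. Since $\Re w$ decreases along $\gamma$, this forces $|\Re(w-\tilde w)|\ge cb^2\m$. So the minimum in Lemma~\ref{dist} is always at least $cb^2\m$. As $b$ is large, $|h|\ge c\m^{3/2}$ above $\gamma\times\gamma$.

The rectangle $\gamma\times\gamma$ therefore lifts through $\pi$. We choose the lift that sends $(z,z)$ to $(0,z)$. On it, \eqref{gour} gives
\begin{equation}\label{kernel}
|Q|\le k(z)k(\tilde z),\qquad k(z)=C\big(|z|^{-5/2}+|\lambda|^{1/2}|z|^{-3/2}\big),\qquad\int_\gamma k\,|dz|\le C\big(t_*^3+t_*|\lambda|^{1/2}\big).
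\end{equation}

\emph{Step 4: the two initial edges lie in $\mathcal R$.} In this step, $o(\cdot)$ refers to $\eta\to0$, $K\to\infty$ and $r\to0$. Up to $o(D)$, the path $\gamma$ is the half circle $iD(1-e^{-i\theta}\cos\theta)$, with $\theta$ decreasing from $\pi/2$ to $0$. Near $z_1$ the approximation also holds in $C^1$. On the edge $z=z_1$, put $Y=(z+\tilde z)/2$ and $X=(z-\tilde z)/2i$. Then
\[
X=\tfrac D2e^{-i\theta}\cos\theta+o(D),\qquad\Im Y=\tfrac D2(1+\sin^2\theta)+o(D).
\]
By \eqref{zexp}, $y=Y+o(D)$ and $x^3=3X+o(D)$. We must identify the cube root.

Near the corner, write $x=Y^{1/2}\sigma$ with $\arg Y^{1/2}$ close to $\pi/4$. By \eqref{zexp},
\[
\sigma-\sigma^3/3=-XY^{-3/2}+o(1+|\sigma|^3),
\]
and $\arg(-XY^{-3/2})$ is close to $-\pi/4$. For such values the roots of the exact cubic are $c(1+|\sigma|)$ apart, so $\sigma$ follows the root issued from $0$. That root stays in $\{\Im\sigma<0,\ (\Re\sigma)^2<1+(\Im\sigma)^2/3\}$, which is a component of $\{\Im(\sigma-\sigma^3/3)<0\}$. When it is large, its argument is therefore close to $-5\pi/12$, and $\arg x$ is close to $-\pi/6$. By continuity, on the whole edge,
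\[
x=(3|X|)^{1/3}e^{-i\theta/3}+o(D^{1/3}).
\]
Thus $2|x|^2|\Im x|\le D\theta\cos\theta+o(D)$. Now $\theta\cos\theta\le\sin\theta\le\frac12(1+\sin^2\theta)$ on $[0,\pi/2]$, and the two equalities never hold together. So the edge lies in $\mathcal R$ for a fixed $\eta_1>0$. On the edge $\tilde z=z_1$, $X$ and $x$ change sign to leading order, and the conclusion is the same. This fixes $\eta_1$, then $\eta$ and $K$.

\emph{Step 5: conclusion.} Put $U=h^{1/2}v^+$ near the corner, and solve
\[
U(z,\tilde z)=U(z,z_1)+U(z_1,\tilde z)-U(z_1,z_1)+\int_{z_1}^{z}\!\int_{z_1}^{\tilde z}QU
\]
by Picard iteration, on the square of a thin simply connected neighborhood of $\gamma$. This continues $v^+$ holomorphically to the lifted rectangle. The solution operator is entire in $\lambda$. By \eqref{kernel} and Young's inequality, its norm is at most
\[
3\sum_j\frac{(\int k)^{2j}}{j!^2}\le3e^{2\int k}\le C\exp\big(Ct_*^3+C|\lambda|^{3/4}\big).
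\]
Following the diagonal, we reach $(0,-t_*^{-2})$ from $\Im y>0$. There the continuation is the germ $v^+$ of Step~1.

The rectangle also contains the arc $(w,\tilde w)=(s-it_*,-s-it_*)$, $|s|\le3a$, on which $\tilde z=\bar z$. At $s=0$, its lift is $(0,-t_*^{-2})$, the only real point of the fiber of $\pi$. The arc avoids the critical values, so its lift is the only real point of the fiber for every $s$. The conjugate construction continues $v^-$ along the same real arc. The identity $v=v^++v^-$ persists along it by analytic continuation. As $t_*$ varies, these arcs cover all the points in the statement.
\end{proof}

\section{Minimal time}\label{s:time}

\subsection{Moment method}

We prove the first part of Theorem~\ref{main}. Put $T_0=C_*/a$, which is a fixed multiple of $r^{3/2}$. Fix $j$, and let $\Phi,g$ be given by Proposition~\ref{entire} for $\phi=\phi_j$.

Cut $\operatorname{supp}\chi_0$ along the cross-sections at the points $(W,\xi)=(3a,\pm1)$. Let $\Sigma$ be the union of the pieces containing a tangency point, and $\Sigma'$ the union of the others. Near $\Sigma'$, solve $(L-\lambda)\Phi'=\phi_j$ with zero Cauchy data on $Z$. By Lemmas~\ref{energy}(2) and~\ref{ck}, $|\Phi'|\le Ce^{T_0\lambda_j+C\sqrt{|\lambda|}}$ on a complex neighborhood that depends only on $r$. If $Lu=\lambda u$, Green's formula gives
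\[
\int_M\phi_ju=\int_M(1-\chi_0)\phi_ju+\int_\Sigma\Phi[L,\chi_0]u+\int_{\Sigma'}\Phi'[L,\chi_0]u+\sum_{\rm cuts}\pm F_q(\Phi-\Phi')+\int_\Sigma\chi_0gu .
\]
The first three terms involve only accessible values of $u$. For the fourth, $\Phi-\Phi'$ is a homogeneous solution whose Cauchy data are holomorphic on a fixed disc, so Lemma~\ref{flux} applies. In the fifth, $g$ vanishes on $\cP(2a)$, so the integral is over $B(p,2r)\cap\{|\Re w|\le3a\}$. There Proposition~\ref{cusp} applies, and the factor $e^{C|w|^3}$ is absorbed by the decay of $g$.

In view of \eqref{eig}, the right side therefore equals $\int_\omega G_j(\lambda)u$, with $G_j$ entire and $\|G_j(\lambda)\|\le e^{T_0\lambda_j}\Theta(|\lambda|)$. Here $\Theta$ is admissible and independent of $j$. Only finitely many smallness conditions were imposed on $\varepsilon$, all independent of $j$ and $\lambda$. Taking $u=\phi_k$ proves \eqref{moment}.

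Let $\delta>0$. Since $\Theta$ is admissible, Ingham's construction \cite{Ing} provides $\delta_k>0$ with $\sum\delta_k=\delta$ and $\prod_k\min(1,2/(\delta_ks))\le C(1+s^2)^{-1}\Theta(s)^{-1}$. The function $J(\lambda)=\prod_k(e^{\delta_k\lambda}-1)/(\delta_k\lambda)$ then satisfies
\[
|J(\lambda)|\le\frac{Ce^{\delta(\Re\lambda)_+}}{(1+|\lambda|^2)\Theta(|\lambda|)},\qquad J\ge1\text{ on }\R_+ .
\]
By the Paley--Wiener theorem, $J(\lambda)G_j(\lambda)/J(\lambda_j)=\int_0^\delta e^{\lambda t}q_j(t)\,dt$, where
\[
\|q_j\|_{L^2((0,\delta)\times\omega)}\le Ce^{T_0\lambda_j},\qquad\int_0^\delta\!\!\int_\omega e^{\lambda_kt}q_j(t)\phi_k\,d\mu\,dt=\delta_{jk}.
\]
Apply no control until time $T_0+\delta$. On the next interval of length $\delta$, apply
\[
u(T_0+\delta+t)=-\sum_je^{-(T_0+\delta)\lambda_j}\langle f^0,\phi_j\rangle\,q_j(t).
\]
The series converges because $\sum e^{-\delta\lambda_j}<\infty$. It cancels every spectral component at time $T_0+2\delta$. For real data we take the real part of the control. Hence $T_{\min}(\omega)\le T_0$.\qed

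\subsection{Lower bound}

We prove the second part of Theorem~\ref{main}. Choose $n\asymp r^{-3/2}$ with $\cT(n/2)\subset B(p,r)$. Below, $c$ and $C$ do not depend on $n$, and $\sigma\to\infty$ with $n$ fixed. On the petal, define
\[
f_\sigma=\chi\big(\sigma^{1/2}(\xi-1)\big)\,\chi_1(W)\,e^{i\sigma W-\sigma(W-3n)^2/n}.
\]
Here $\chi\in C_c^\infty(\R)$ is nonzero, and $\chi_1\in C_c^\infty(n,5n)$ equals $1$ on $[2n,4n]$. The norm of $f_\sigma$ lies between two powers of $\sigma$. For bounded $\xi$, the squared horizontal gradient is comparable to $W^2(|f_\xi|^2+\nu'^2|f_W|^2)$; see Appendix~\ref{a:normal}. Hence $\langle Lf_\sigma,f_\sigma\rangle\le\Lambda\|f_\sigma\|^2$ with $\Lambda=Cn^2\sigma$. Jensen's inequality gives
\begin{equation}\label{low}
\|e^{-2TL}f_\sigma\|\ge P^{-1}e^{-2T\Lambda}.
\end{equation}

Let $g\in L^2(\omega)$ have norm $1$, and put $R(\lambda)=\int f_\sigma(L-\lambda)^{-1}g\,d\mu$. Then $|R(\lambda)|\le P/\operatorname{dist}(\lambda,\R_+)$. The function $(L-\lambda)^{-1}g$ solves the homogeneous equation on $\cP(n)$, so Lemma~\ref{energy} applies to it. Replace $[2n,4n]$ by the other three sides of the rectangle of height $n/2$ above it. On these sides, and on $\R\setminus[2n,4n]$, the exponential in $f_\sigma$ has modulus at most $e^{-\sigma n/4}$. Therefore, for $|\lambda|\le\Lambda$,
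\[
|R(\lambda)|\le Pe^{-\sigma n/4+C|\lambda|/n}/\operatorname{dist}(\lambda,\R_+).
\]
So $|R|\le Pe^{-c\Lambda/n}$ on $[-2c_1\Lambda,-c_1\Lambda]$, for a small $c_1$ independent of $n$.

Let $\Gamma$ be the boundary of $\{\Re\lambda\ge-\Lambda,\ |\Im\lambda|\le\Lambda\}$. By the two-constants theorem in the variable $\lambda/\Lambda$, the same bound holds on $\Gamma\cap\{\Re\lambda\le4\Lambda\}$, with a smaller $c$. Integrate $e^{-t\lambda}R(\lambda)$ over $\Gamma$ and take the supremum over $g$. This gives
\[
\|e^{-tL}f_\sigma\|_{L^2(\omega)}\le P\big(e^{2T\Lambda-c\Lambda/n}+e^{-4T\Lambda}\big),\qquad T\le t\le2T .
\]
If $4T<c/n$, this is exponentially smaller than \eqref{low}. So the observability inequality in time $T$ fails for the data $e^{-TL}f_\sigma$. By duality, $T_{\min}(\omega)\ge c/(4n)$.\qed

\appendix
\section{Proof of the normal form}\label{a:normal}

We prove Proposition~\ref{normal}.

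\emph{Fatou coordinates.} By \eqref{disc}, for $\Re w$ and $\Re\tilde w$ large, the critical values of $\pi$ form two graphs
\[
\tilde w=S_\pm(w)=w\mp\tfrac{2i}3+O(w^{-2}).
\]
Then $S=S_+^{-1}\circ S_-$ equals $w+\frac{4i}3+O(w^{-2})$. On a right half-plane, the limit $\zeta(w)=\lim_k(S^k(w)-\frac{4ik}3)$ exists, equals $w+O(1/\Re w)$, and satisfies $\zeta\circ S=\zeta+\frac{4i}3$. Put $\tilde\zeta=\zeta\circ S_+^{-1}-\frac{2i}3$. The two graphs become exactly $\zeta(w)-\tilde\zeta(\tilde w)=\pm\frac{2i}3$.

Each graph is invariant under $(w,\tilde w)\mapsto(\overline{\tilde w},\bar w)$. So the pair $\big(\overline{\tilde\zeta(\bar w)},\overline{\zeta(\overline{\tilde w})}\big)$ has the same property. Averaging the two pairs, we may assume $\tilde\zeta(\bar w)=\overline{\zeta(w)}$. Both functions are univalent on a right half-plane, by Cauchy's inequality. Put $W=(\zeta+\tilde\zeta)/2$ and $\hat\nu=(\zeta-\tilde\zeta)/2i$.

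\emph{The map $\Psi$.} Write $x=\xi'\sqrt y$, with $|\xi'|<8$ and $\Re y^{-1/2}>a_0/2$. By \eqref{zexp}, $W=y^{-1/2}+O(1/a_0)$ and $\hat\nu=\nu(\xi')+O(1/a_0)$. So $(W,\xi')$ are coordinates. At fixed $W$, the critical points of $\hat\nu$ are exactly $\xi'=\pm1$, and the critical values are exactly $\pm\frac13$. Hence $\nu(\xi)=\hat\nu$ has a holomorphic solution $\xi=\xi'+O(1/a_0)$. Near $\pm1$, take square roots of $\hat\nu\mp\frac13$; elsewhere, use the inverse function theorem. This defines $\Psi$ for $|\xi|\le5$.

For real $|\xi|\ge3$ we have $|\nu|\ge3$. The point $(\zeta,\tilde\zeta)=(W+i\nu,W-i\nu)$ is then not a critical value, and we extend $\Psi$ by lifting through $\pi$.

By uniqueness, $\Psi$ commutes with conjugation. For real $W$ and $\hat\nu$ with $|\hat\nu|\le3$, the three points of the fiber of $\pi$ correspond to the three roots $\xi$, and the real points to the real roots. For $|\hat\nu|\ge3$, the number of real points in the fiber is constant, and equals one. This proves (1) and (2).

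\emph{The equation.} The coordinates $(W,\hat\nu)$ are conformal, so the Dirichlet form is
\[
\int\alpha\,(u_\xi^2+\nu'^2u_W^2)\,dW\,d\xi,\qquad\alpha=\rho h/\nu' .
\]
For $|\xi|\le5$, the function $W^2\alpha$ is holomorphic, with modulus bounded above and below. So is $W^4$ times the density of $\mu$. This gives \eqref{nf} for $|\xi|\le4$.

For real $|\xi|\ge3$, Lemma~\ref{dist} gives $|h|\ge c\m$, hence $|Q|\le C(\m^{-3}+\Lambda\m^{-2})$ in \eqref{gour}. Since $|dz/d\zeta|\asymp|z|^{3/2}$, the function $U=\nu'^{1/2}v$ solves $U_{WW}+U_{\nu\nu}=Q'U$ when $g=0$, with
\[
|Q'|\le C\big(1+\Lambda\min(|z|,|\tilde z|)\big)\le C(1+\Lambda|W|^{-2}).
\]
This is \eqref{nf} with $V=-\nu'^2Q'+O(1)$. The polynomial bounds follow from $|h|\ge c\m$ and the chain rule.\qed

\section{Proof of the continuation estimates}\label{a:cont}

\begin{proof}[Proof of Lemma~\ref{ck}]
For $v=\rho^{1/2}u$, the equation reads $v_{xx}=\mathcal Bv$ plus a source, with $\mathcal B=-h^2\partial_y^2+O(H)\partial_y+O(\Lambda)$. Between discs whose radii differ by $\delta$, Cauchy's inequalities give $\|\mathcal B\|\le2.1H^2\delta^{-2}+C\Lambda$.

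Let $\ell=|x_1-x_0|$ and $2H\ell<d'<d$. In the $j$-th Picard term, take $\delta=d'/j$ at each step. Since $(2j)!\ge(2j/e)^{2j}$ and $e\sqrt{2.1}/4<0.99$, this term is bounded by a constant times
\[
\frac{\ell^{2j}}{(2j)!}\Big(\frac{2.1H^2j^2}{d'^2}+C\Lambda\Big)^j\le\Big(0.99+\frac{C\sqrt\Lambda}j\Big)^{2j}\le0.99^{2j}e^{C\sqrt\Lambda}.
\]
This gives existence, uniqueness, the bound on $u$ and the entire dependence on $\lambda$. The bound on $u_x$ follows from the equation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{side}]
Put $W=c+it$ and $U=|\nu'|^{1/2}v$. Away from $\xi=\pm1$, equation \eqref{nf} is the wave equation $U_{\nu\nu}-U_{tt}=Q'U$, plus a source. By d'Alembert's formula and Gronwall's lemma, evolution over a length $\ell$, in either variable, costs a factor $C\ell^2\exp(\ell\sup|Q'|^{1/2})$. Evolution in $\nu$ preserves holomorphy in $W$.

For $|\xi|\ge3$ we have $|Q'|\le C\Lambda$, which proves (2). Outside the layers $|\xi\mp1|\le c'\sqrt\delta$, we have $|Q'|\le C\Lambda\delta^{-2}$. We cross the layers by Lemma~\ref{ck}. For $c'$ small, this loses less than $\delta/10$ of the domain in $W$ each time. The total variation of $\nu$ on $I$ is at most $2\ell+2$, which proves (1).
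\end{proof}

\begin{proof}[Proof of Lemma~\ref{energy}]
We first prove the estimate for a smooth solution of
\[
\nu'^2v_{tt}=v_{\xi\xi}+Vv-G .
\]
Write $V=\nu''V_1+\nu'V_2$, where $V_1=\chi V/\nu''$ and $\chi$ is a cut-off equal to $1$ near $\xi=\pm1$. Let $\kappa(t)=C(1+\Lambda/(c^2+t^2))$, which is nonincreasing. For $C$ large, $|V_1|+|dV_1|\le\kappa/2$ and $|V_2|\le\kappa|\nu'|$. Put
\[
E=\int_{I_t}|v_\xi|^2+\nu'^2\big(|v_t|^2+\kappa^2|v|^2\big)\,d\xi,\qquad \mathcal N=P\sup_{I_t}(|G|+|G_t|).
\]
Poincar\'e's inequality gives $\sup_{I_t}|v|^2+\int_{I_t}|v|^2\le CE$. The ends of $I_t$ move inward at the characteristic speed, so the boundary terms are nonpositive, and
\[
E'\le\kappa E+2\Re\int\langle Vv-G,v_t\rangle .
\]
The term with $V_2$ is $O(\kappa E)$. For the term with $V_1$, integrate by parts in $\xi$:
\[
\int\nu''\langle V_1v,v_t\rangle=-\frac d{dt}\int\nu'\langle V_1v,v_\xi\rangle-\int\nu'\langle(V_1v)_\xi,v_t\rangle+\int\nu'\langle(V_1v)_t,v_\xi\rangle .
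\]
The last two integrals are $O(\kappa E)$. Likewise, $\int\langle G,v_t\rangle=\frac d{dt}\int\langle G,v\rangle+O(\mathcal N\sqrt E)$. So the corrected energy
\[
\tilde E=E+2\Re\int\nu'\langle V_1v,v_\xi\rangle+2\Re\int\langle G,v\rangle
\]
satisfies $E/4-C\mathcal N^2\le\tilde E\le2E+C\mathcal N^2$ and $\tilde E'\le C\kappa(\tilde E+C\mathcal N^2)$. For $t\ge t_0$ we have $\int_t^{t_1}\kappa\le C(t_1-t)+C\Lambda/(c+t_0)$. Gronwall's lemma gives the estimate.

Next we prove the extension. Fix $c$, $\ell$ and $t_1$, and take $t_0=0$. Choose $\delta>0$ such that $c_1<c-2\delta<c+2\delta<c_2$ and $v$ is holomorphic for $|W-c|\le2\delta$, $\xi\in I_0$. Suppose that $v$ has been continued along $W=c+it$, $\xi\in I_t$, for $t<t'$.

The vector $(\delta^k\partial_W^kv/k!)_{k\le n}$ solves an equation of the same form. Its potential is a truncated Toeplitz matrix, of norm at most $\sup_{|s|\le\delta}|V(W+s,\xi)|$, and the same holds for the derivatives of the potential. So the estimate applies uniformly in $n$. The Taylor series of $v$ at $c+it$ therefore has radius at least $\delta$ for all $t<t'$, and $v$ continues beyond $t'$. This proves (1).

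At a Grushin point, the first integral equal to $y$ on $Z=\{x=0\}$ can be written as $W\pm i\xi^2/2$, with $(W,\xi)$ analytic coordinates. We obtain \eqref{nf} with $\nu=\xi^2/2$ and $V=O(1+\lambda_j)$. The same proof, on small intervals $I_t$, gives $|\phi_j|\le Pe^{C\lambda_j|\Im W|}$. We restrict $|\Im W|$ according to $\tau$, and apply Lemma~\ref{ck} to reach complex $\xi$. This proves (2).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge Univ. Press, 2020.
\bibitem{ABS} A. Agrachev, U. Boscain, M. Sigalotti, A Gauss--Bonnet-like formula on two-dimensional almost-Riemannian manifolds, \emph{Discrete Contin. Dyn. Syst.} 20 (2008).
\bibitem{BCG} K. Beauchard, P. Cannarsa, R. Guglielmi, Null controllability of Grushin-type operators in dimension two, \emph{J. Eur. Math. Soc.} 16 (2014).
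\bibitem{BDE} K. Beauchard, J. Dard\'e, S. Ervedoza, Minimal time issues for the observability of Grushin-type equations, \emph{Ann. Inst. Fourier} 70 (2020).
\bibitem{BMM} K. Beauchard, L. Miller, M. Morancey, 2D Grushin-type equations: minimal time and null controllable data, \emph{J. Differential Equations} 259 (2015).
\bibitem{BHT} V. Boulard, A. Hayat, E. Tr\'elat, Minimal time for heat observability on almost-Riemannian surfaces, arXiv:2610.16568.
\bibitem{Ch} M. Christ, Analytic hypoellipticity in dimension two, MSRI preprint 1996-009.
\bibitem{DKR} J. Dard\'e, A. Koenig, J. Royer, Null-controllability properties of the generalized two-dimensional Baouendi--Grushin equation with non-rectangular control sets, \emph{Ann. H. Lebesgue} 6 (2023).
\bibitem{DK} M. Duprez, A. Koenig, Control of the Grushin equation: non-rectangular control region and minimal time, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020).
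\bibitem{FR} H. Fattorini, D. Russell, Exact controllability theorems for linear parabolic equations in one space dimension, \emph{Arch. Rational Mech. Anal.} 43 (1971).
\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967).
\bibitem{Ing} A. E. Ingham, A note on Fourier transforms, \emph{J. London Math. Soc.} 9 (1934).
\bibitem{Ko} A. Koenig, Non-null-controllability of the Grushin operator in 2D, \emph{C. R. Math.} 355 (2017).
\bibitem{LL} C. Laurent, M. L\'eautaud, Tunneling estimates and approximate controllability for hypoelliptic equations, \emph{Mem. Amer. Math. Soc.} 276 (2022).
\bibitem{Let} C. Letrouit, Exact observability properties of subelliptic wave and Schr\"odinger equations, arXiv:2101.05489.
\bibitem{Lit} W. Littman, Boundary control theory for hyperbolic and parabolic partial differential equations with constant coefficients, \emph{Ann. Scuola Norm. Sup. Pisa} 5 (1978).
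\bibitem{Met} G. M\'etivier, Analytic hypoellipticity for operators with multiple characteristics, \emph{Comm. Partial Differential Equations} 6 (1981).
\bibitem{Nak} I. Nakai, The classification of curvilinear angles in the complex plane and the groups of $\pm$ holomorphic diffeomorphisms, \emph{Ann. Fac. Sci. Toulouse} 7 (1998).
\bibitem{RS} L. Rothschild, E. Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976).
\bibitem{Tam} C. Tamekue, Minimal time for null controllability of the parabolic spherical Baouendi--Grushin equation, arXiv:2604.19700.
\bibitem{Tre} F. Treves, Analytic hypo-ellipticity of a class of pseudodifferential operators with double characteristics and applications to the $\bar\partial$-Neumann problem, \emph{Comm. Partial Differential Equations} 3 (1978).
\bibitem{Van} R. Vanlaere, Non null-controllability properties of the Grushin-like heat equation on 2D-manifolds, arXiv:2503.00997.
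\bibitem{Vek} I. N. Vekua, \emph{New methods for solving elliptic equations}, North-Holland, 1967.
\bibitem{Vor} S. M. Voronin, Analytic classification of germs of conformal mappings $(\C,0)\to(\C,0)$ with identity linear part, \emph{Funct. Anal. Appl.} 15 (1981).
\end{thebibliography}

\end{document}
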